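\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}^{2}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[A K\"ahler criterion by extension from two points]
{A K\"ahler criterion by extension\\ of singular positive metrics from two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32Q15, 32J27}

\begin{abstract}
Matsumura's criterion says that a pseudo-effective, numerically non-trivial
line bundle on a projective manifold is ample if singular positive metrics
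extend from every subvariety. Its known versions for real classes need
projectivity and additional regularity of the extensions. We remove both
assumptions. A real $(1,1)$-class on an arbitrary compact reduced complex space
is K\"ahler if and only if potentials extend from two-point sets, and even if
and only if they separate points. Every non-K\"ahler class has a set of positive
two-dimensional Hausdorff measure on which its potentials are unique up to
constants.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $X$ is a reduced complex space and $\theta$ is a smooth closed
real $(1,1)$-form with local potentials. Thus $\theta=dd^c\rho$ locally, where
$dd^c=\frac{i}{\pi}\partial\bar\partial$, the functions $\rho$ are smooth, and
two of them differ locally by the real part of a holomorphic function. On a
manifold every smooth closed real $(1,1)$-form is of this kind. A function
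$\varphi$ with values in $[-\infty,\infty)$ is \emph{$\theta$-psh} if each
$\rho+\varphi$ is plurisubharmonic (psh). We call $\varphi$
\emph{$\theta$-positive} if each $\rho+\varphi$ is smooth and strictly psh. The
class $\{\theta\}$ is \emph{K\"ahler} if $X$ carries a $\theta$-positive
function. When $\theta$ is the curvature of a line bundle $L$, the $\theta$-psh
functions are the weights of the singular positive metrics on $L$.

Coman, Guedj and Zeriahi \cite[Theorem B]{CGZ13} showed that, for a Hodge form
$\theta$ on a projective manifold, $\theta|_V$-psh functions on a subvariety
$V$ extend to global $\theta$-psh functions. Ning, Pang, Sun, Wang and Zhou
\cite[Theorem 1.1]{NPSWZ} recently proved this for every closed submanifold of
a compact Hermitian manifold $(X,\theta)$. We study the converse, for which the
following was known.

\begin{theo}[{\cite[Theorem 1.2]{Mat13}, \cite[\S3.4]{CGZ22}}]\label{known}
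Let $X$ be a projective manifold of dimension at least two and $\{\theta\}$ a
non-zero pseudo-effective class. Suppose that all $\theta|_V$-psh functions on
all irreducible subvarieties $V$ extend to $\theta$-psh functions on $X$.
\begin{enumerate}
\item If $\{\theta\}=c_1(L)$ for a line bundle $L$, then $L$ is ample.
\item In general $\{\theta\}$ is nef. It is K\"ahler if, moreover, every such
function that is bounded below near a point has an extension bounded below near
that point in $X$.
\end{enumerate}
\end{theo}

Meng and Wang \cite{MW21} also obtain a K\"ahler class on a projective manifold
from a strengthened extension property. Our main theorem needs no regularity of
the extensions, and it tests only pairs of points. We say that $p,q\in X$ are
\emph{separated} if there are $\theta$-psh functions $\varphi,\psi$ on $X$,
finite at $p$ and $q$, with
\[
\varphi(p)-\varphi(q)\neq\psi(p)-\psi(q).
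\]
We write $\HH$ for two-dimensional Hausdorff outer measure.

\begin{theo}\label{Main}
Let $X$ be a compact reduced complex space. The following are equivalent.
\begin{enumerate}
\item The class $\{\theta\}$ is K\"ahler.
\item Every real function on a two-point subset of $X$ extends to a
$\theta$-psh function on $X$.
\item Any two distinct points of $X$ are separated.
\item Every set $S\subset X$ with $\HH(S)>0$ contains two separated points.
\end{enumerate}
\end{theo}

The space $X$ is not assumed to be projective, K\"ahler, normal or irreducible.
By Grauert's theorem \cite{Gra62} that positive line bundles on compact complex
spaces are ample, conditions (2)--(4) characterize ampleness when
$\{\theta\}=c_1(L)$. Together with \cite{NPSWZ}, the theorem shows that a class
on a compact complex manifold is K\"ahler \emph{if and only if} potentials
extend from all closed submanifolds, connected or not.

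On Moishezon spaces one may test irreducible curves instead of pairs of points,
and only smooth functions have to be extended.

\begin{theo}\label{Curves}
Let $X$ be an irreducible compact Moishezon space of dimension $n$. Assume that
there is a $\theta$-psh function $\varphi_0\not\equiv-\infty$ with
$\theta+dd^c\varphi_0\neq0$ on $X_{\rm reg}$. If every $\theta|_C$-positive
function on every irreducible curve $C\subset X$ extends to a $\theta$-psh
function on $X$, then $\{\theta\}$ is K\"ahler.

If $X$ is a projective manifold and $A$ is very ample, it suffices to test
smooth complete intersections $C$ of $n-1$ members of $|2A|$.
\end{theo}

This contains Theorem \ref{known} and removes the boundedness hypothesis from
part (2). It also gives an independent proof of part (1). (In the arXiv version
of \cite{Mat13}, a finite cover of a sphere is chosen after the parameter
$\varepsilon$, and we do not see why the resulting neighborhood $U$ is
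independent of $\varepsilon$.)

Both theorems come from the following rigidity statement, in which $X$ need not
be compact.

\begin{theo}\label{Rigid}
Let $K\subset X$ be a compact set, no neighborhood of which carries a
$\theta$-positive function. Then there is a non-empty $\sigma$-compact set
$E\subset K$ such that $\HH(E\cap U)>0$ for every open set $U$ meeting $E$, and
one of the following holds.
\begin{enumerate}
\item Every $\theta$-psh function defined near $K$ is identically $-\infty$ on
$E$.
\item The set $E$ is compact, and there is a continuous function
$g:E\to\mathbb R$ such that every $\theta$-psh function defined near $K$ equals
$g+c$ on $E$ for some constant $c\in[-\infty,\infty)$.
\end{enumerate}
\end{theo}

The difficulty is that an extension may have poles arbitrarily close to a point
where it is finite. Lower bounds therefore do not spread to open sets, and the
covering arguments of \cite{Mat13,CGZ22} do not apply directly. We never seek
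such bounds. From the absence of $\theta$-positive functions we construct a
\emph{lower} semicontinuous function $W$, called a barrier. Then $\varphi-W$
attains its maximum for every $\theta$-psh function $\varphi$, and we show that
$W$ remains a barrier on the set of maximum points.

This method has precedents for $\theta=0$. Shcherbina \cite{Shc} and Slodkowski
\cite{Slo} showed that a compact subset of a manifold has a strictly psh
function nearby exactly when it contains no compact pseudoconcave set.
Slodkowski uses the Liouville property of minimal pseudoconcave sets. Barriers
are weighted versions of pseudoconcave sets, and our passage to a minimal set
follows his idea. Poletsky and Shcherbina \cite{PS} relate strict
plurisubharmonicity to separation by bounded \emph{continuous} psh functions.
Our construction of $W$ is a form of Perron's method for viscosity solutions;
a related alternative for degenerate elliptic operators appears in \cite{BCPR}.
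The use of complete intersection curves through two points is taken from
\cite{Mat13}.

Section 2 contains the elementary tools. Section 3 proves the three theorems,
and shows that for projective $X$ a single general divisor detects the failure
of separation. The examples in Section 4 concern sharpness.

\section{Preliminaries}

A \emph{chart} is a closed embedding $z$ of an open subset of $X$ into an open
subset of $\C^N$. A function on $X$ is smooth, psh, or smooth and strictly psh
if it is locally the restriction of such a function on $\C^N$. We allow psh
functions to be identically $-\infty$.

These notions do not depend on the chart. Indeed, for two charts we can locally
write $z=H\circ z'$ with $H$ holomorphic, and compose extensions with $H$. In
the strictly psh case we also add $\sum|g_k|^2$, where the $g_k$ generate the
ideal of $X$ in the chart $z'$. Charts are locally bi-Lipschitz equivalent, so
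the condition $\HH(S)=0$ is also intrinsic. A \emph{ball centered at $x$} is a
relatively compact set $B=\{|z|<r\}$ in a chart with $z(x)=0$.

For $\eta>0$, fix a smooth even convex function $m_\eta$ with $m_\eta(t)=|t|$
for $|t|\geq2\eta$. The regularized maximum
$M_\eta(a,b)=\frac12\big(a+b+m_\eta(a-b)\big)$ satisfies
\[
\max(a,b)\leq M_\eta(a,b)\leq\max(a,b)+\eta,
\]
and it equals $\max(a,b)$ when $|a-b|\geq2\eta$.

\begin{lemm}\label{basic}
\begin{enumerate}
\item If $w$ is $\theta$-positive and $f$ is smooth near a compact set, then
$w+\delta f$ is $\theta$-positive near that set for small $|\delta|$.
\item If $u$ and $v$ are $\theta$-positive, so is $M_\eta(u,v)$.
\item Let $\varphi$ be $\theta$-psh and $w$ be $\theta$-positive near $x$.
There is a neighborhood of $x$ on which, for every $0<t<1$, the function
$(1-t)\varphi+tw$ is a decreasing pointwise limit of $\theta$-positive
functions.
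\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is clear. Part (2) holds because $\rho+M_\eta(u,v)=
M_\eta(\rho+u,\rho+v)$ and $M_\eta$ is convex, with non-negative partial
derivatives of sum one.

For (3), extend $\rho+\varphi$ to a psh function $\Phi$, and $\rho+w$ to a
smooth strictly psh function $G$, on a ball in $\C^N$. On a smaller ball,
convolution gives smooth psh functions $\Phi_j\searrow\Phi$; if
$\Phi\equiv-\infty$, take $\Phi_j=-j$. The restrictions of $(1-t)\Phi_j+tG$,
minus $\rho$, form the required sequence.
\end{proof}

\begin{defi}
Let $W:X\to(-\infty,+\infty]$ be lower semicontinuous, with
$E(W):=\{W<+\infty\}$ non-empty and relatively compact. We call $W$ a
\emph{barrier} if there is no point $x\in E(W)$ with a $\theta$-positive
function $w$ near $x$ such that $w-W$ has a local maximum at $x$.
\end{defi}

The set $E(W)$ is the union of the compact sets $\{W\leq j\}$. For a non-empty
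compact set $F\subset E(W)$, let $W_F$ be equal to $W$ on $F$ and to $+\infty$
elsewhere. It is again lower semicontinuous.

\begin{lemm}\label{touch}
Let $W$ be lower semicontinuous as above, with $E(W)$ non-empty and relatively
compact.
\begin{enumerate}
\item Suppose that $W$ is a barrier, $B$ is a ball, and $w$ is
$\theta$-positive near $\overline B$. If $w<W$ on $\partial B$, then $w<W$ on
$\overline B$.
\item If $W$ is not a barrier, there are a point $x\in E(W)$ and a
$\theta$-positive function $w$ near $x$ such that $w(x)=W(x)$ and $w<W$ at all
other points near $x$.
\end{enumerate}
\end{lemm}

\begin{proof}
If (1) failed, the upper semicontinuous function $w-W$ would attain a
non-negative maximum over $\overline B$ at a point of $B\cap E(W)$. For (2),
take $w$ such that $w-W$ has a local maximum at $x\in E(W)$. Add a constant and
subtract $\delta|z|^2$, using Lemma \ref{basic}(1).
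\end{proof}

The next two standard facts are used only for Theorem \ref{Curves}.

\begin{lemm}\label{bertini}
Let $Y$ be a projective manifold of dimension $n\geq1$, let $A$ be very ample,
and let $p\neq q$ be points of $Y$. There is a smooth connected curve through
$p$ and $q$ which is a transversal intersection of $n-1$ members of $|2A|$.
\end{lemm}

\begin{proof}
Embed $Y$ by $A$. The products $\ell\ell'$ of linear forms with $\ell(p)=0$ and
$\ell'(q)=0$ generate the ideal sheaf of $\{p,q\}$. So the quadrics through $p$
and $q$ have no other base point, and their differentials span the cotangent
spaces at $p$ and $q$. By Bertini's theorem, any $k\leq n-1$ general ones meet
transversally on $Y$. The successive intersections are connected by the
Lefschetz hyperplane theorem.
\end{proof}

\begin{lemm}\label{curve}
Let $C\subset X$ be an irreducible compact curve with normalization
$\nu:\widetilde C\to C$. If $\int_{\widetilde C}\nu^*\theta>0$, then $C$
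carries a $\theta|_C$-positive function.
\end{lemm}

\begin{proof}
Put $\Sigma=\nu^{-1}(C_{\rm sing})$. For small $\varepsilon>0$ and an area form
$\sigma$ of suitable total mass, we can solve
\[
\nu^*\theta+dd^cf=\sigma+\varepsilon\sum_{y\in\Sigma}\delta_y.
\]
Then $f$ is $\theta|_C$-positive on $C_{\rm reg}$ and tends to $-\infty$ at the
singular points. Take small balls $B\subset C$ with disjoint closures, centered
at these points. On each one put $w=|z|^2-\rho-c$, with $c$ so large that
$w+2<f$ on $\partial B$. Replace $f$ on $B$ by $M_1(f,w)$, which equals $f$
near $\partial B$ and $w$ near the center.
\end{proof}

\section{Proofs of the theorems}

We first prove Theorem \ref{Rigid}. We construct a barrier, shrink the set
where it is finite, and bound the size of that set from below.

\begin{prop}\label{exist}
Let $K$ be as in Theorem \ref{Rigid}. There is a barrier $W$ with
$E(W)\subset K$.
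\end{prop}

\begin{proof}
Let $\FF$ be the family of smooth functions $u$, each defined on some
neighborhood of $K$, which are $\theta$-positive near every point of
$K\cap\{u\geq0\}$. Nothing is required where $u<0$, so $\FF$ contains the
negative constants. Define
\[
W=\sup_{u\in\FF}u\ \text{ on }K,\qquad W=+\infty\ \text{ on }X\setminus K.
\]
This function is lower semicontinuous and non-negative. We need a gluing
property.

\smallskip
\noindent(G) \emph{Let $u\in\FF$ and let $B\subset X$ be open and relatively
compact. Let $v$ be smooth near $K\cap\overline B$ and $\theta$-positive near
every point of $K\cap\overline B\cap\{v\geq0\}$. If $v<u$ on $K\cap\partial B$,
there is $\tilde u\in\FF$ with $\tilde u\geq u$ on $K$ and $\tilde u\geq v$ on
$K\cap B$.}
\smallskip

The points of $K$ near which $u$ is not $\theta$-positive form a compact set,
on which $u<0$. The same holds for $v$ on $K\cap\overline B$. Hence we can
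choose $\eta>0$ such that $u$ and $v$ are less than $-3\eta$ on these
respective sets, and $v+2\eta<u$ on $K\cap\partial B$. Put
$\tilde u=M_\eta(u,v)$ on $B$ and $\tilde u=u$ outside $B$. Near each point of
$K\setminus B$ we have $\tilde u=u$, so $\tilde u$ is smooth near $K$.

It remains to check that $\tilde u$ is $\theta$-positive near each
$x\in K\cap B$ with $\tilde u(x)\geq0$. If $|u(x)-v(x)|>2\eta$, then near $x$
the function $\tilde u$ equals the larger of $u$ and $v$. That function is
non-negative at $x$, hence $\theta$-positive near $x$. Otherwise both $u(x)$
and $v(x)$ are at least $-3\eta$, and Lemma \ref{basic}(2) applies. This proves
(G).

Taking $B\supset K$ in (G), we see that any two members of $\FF$ are dominated
on $K$ by a third. A finite covering argument now gives the following.

\smallskip
\noindent(D) \emph{If $f$ is continuous on a compact set $Q\subset K$ and $f<W$
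on $Q$, then $f<u$ on $Q$ for some $u\in\FF$.}
\smallskip

If $W>0$ on $K$, then (D) gives $u\in\FF$ with $u>0$ on $K$. Such a function is
$\theta$-positive near $K$, contrary to the hypothesis. So $W$ vanishes
somewhere, and $E(W)$ is not empty.

Suppose that $W$ is not a barrier. Take $x$ and $w$ from Lemma \ref{touch}(2),
and a small ball $B$ centered at $x$. By lower semicontinuity, $w+\delta<W$ on
$\partial B$ for some $\delta>0$. By (D), there is $u\in\FF$ with $w+\delta<u$
on $K\cap\partial B$. Then (G), applied to $v=w+\delta$, gives
$\tilde u\in\FF$ with $\tilde u(x)\geq W(x)+\delta$. This contradicts the
definition of $W$.
\end{proof}

The next step is the only one in which arbitrary $\theta$-psh functions enter.

\begin{prop}\label{shrink}
Let $W$ be a barrier with $E(W)$ contained in a compact set $K$. Let $\varphi$
be $\theta$-psh near $K$ and not identically $-\infty$ on $E(W)$. Then the set
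$F$ where $\varphi-W$ attains its maximum over $K$ is a non-empty compact
subset of $E(W)$, the function $W|_F$ is continuous, and $W_F$ is a barrier.
\end{prop}

\begin{proof}
The function $\varphi-W:K\to[-\infty,\infty)$ is upper semicontinuous and not
identically $-\infty$. So its maximum is finite, and $F\subset E(W)$ is
non-empty and compact. After adding a constant to $\varphi$, we have
$\varphi\leq W$ wherever $\varphi$ is defined, with equality exactly on $F$.
Thus $W|_F=\varphi|_F$ is both lower and upper semicontinuous.

Suppose that $W_F$ is not a barrier. Lemma \ref{touch}(2) gives a point
$x\in F$, a ball $B$ centered at $x$, and a $\theta$-positive function $w$ near
$\overline B$ such that
\[
w(x)=W(x),\qquad w<W\ \text{ on }F\cap\partial B.
\]
We take $B$ so small that Lemma \ref{basic}(3) applies near $\overline B$. Put
$\varphi_t=(1-t)\varphi+tw$ for $0<t<1$. Then $\varphi_t(x)=W(x)$.

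The compact set $Q=\partial B\cap\{w\geq W\}$ lies in $K\setminus F$. Hence
there are $a,b>0$ with $\varphi-W\leq-a$ and $w-W\leq b$ on $Q$. Fix $t$ with
$tb<(1-t)a$, so that $\varphi_t<W$ on $Q$. On $\partial B\setminus Q$ we have
$w<W$ and $\varphi\leq W$. Therefore
\[
\varphi_t<W\quad\text{on }\partial B.
\]
Choose $\theta$-positive functions $w_j\searrow\varphi_t$ near $\overline B$.
The compact sets $\partial B\cap\{w_j\geq W\}$ decrease to the empty set, so
$w_j<W$ on $\partial B$ for large $j$. Lemma \ref{touch}(1) gives
$w_j(x)<W(x)$, whereas $w_j(x)\geq\varphi_t(x)=W(x)$. This is a contradiction.
\end{proof}

The size estimate is a variant of the Hartogs--Rosenthal argument for plane
sets of zero area.

\begin{prop}\label{size}
If $W$ is a barrier and $B$ is a sufficiently small ball centered at
$x\in E(W)$, then $\HH(E(W)\cap\overline B)>0$.
\end{prop}

\begin{proof}
Let $B=\{|z|<r\}$ with $z=(z_1,\dots,z_N)$, and let $\rho$ be a potential of
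$\theta$ near $\overline B$. Put $V=W+\rho$, and choose $\Lambda>0$ with
\begin{equation}\label{lambda}
\Lambda r^2>V(x)+2-\min_{\overline B}V.
\end{equation}
Suppose that the compact set $Q=\{y\in\overline B:V(y)\leq V(x)+3\}$ has
$\HH(Q)=0$. Then each compact set $z_k(Q)\subset\C$ has zero area.

There are smooth functions $f_k$ on $\C$ with
\[
|f_k|\leq1/N\ \text{ on }\{|\zeta|\leq r\},\qquad
\partial^2f_k/\partial\zeta\,\partial\bar\zeta>\Lambda\ \text{ on }z_k(Q).
\]
To obtain them, take a smooth function $0\leq\chi\leq1$ equal to $1$ near
$z_k(Q)$, whose support lies in $\{|\zeta|<2r\}$ and has small area. Put
$f_k=\Lambda\,\chi*\log|\cdot|$. Then
$\partial^2f_k/\partial\zeta\,\partial\bar\zeta=\frac{\pi}{2}\Lambda\chi$, and
$f_k$ is uniformly small on the disc because $\log|\zeta|$ is locally square
integrable.

The function $f=\sum_kf_k(z_k)-\Lambda|z|^2$ is strictly psh near $Q$ in
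$\C^N$, so $f-\rho$ is $\theta$-positive near $Q$. Let $y$ maximize $f-V$ on
$Q$. Comparison with the point $x$ gives
\[
V(y)+\Lambda|z(y)|^2\leq V(x)+2.
\]
By \eqref{lambda}, the point $y$ lies in $B$. If $y'\in B\setminus Q$ is close
to $y$, then $V(y')>V(y)+1$ and $f(y')<f(y)+1$. Hence $f-V=(f-\rho)-W$ has a
local maximum on $X$ at $y\in E(W)$, which is impossible for a barrier. Thus
$\HH(Q)>0$, and $Q\subset E(W)\cap\overline B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rigid}]
Take $W$ from Proposition \ref{exist}. If every $\theta$-psh function near $K$
is identically $-\infty$ on $E(W)$, put $E=E(W)$. Then (1) holds.

Otherwise Proposition \ref{shrink} gives a compact set $F_0\subset E(W)$ such
that $W|_{F_0}$ is continuous and $W_{F_0}$ is a barrier. Let $\mathcal S$ be
the family of non-empty compact sets $F\subset F_0$ for which $W_F$ is a
barrier.

We claim that the intersection $F$ of a non-empty chain $(F_i)$ in $\mathcal S$
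belongs to $\mathcal S$. It is non-empty and compact. If $W_F$ were not a
barrier, Lemma \ref{touch}(2) would give $x\in F$, a ball $B$ centered at $x$,
and a $\theta$-positive function $w$ near $\overline B$ with $w(x)=W(x)$ and
$w<W$ on $F\cap\partial B$. The compact set $\partial B\cap\{w\geq W\}$ misses
$F$, so it misses some $F_i$. Then $w<W_{F_i}$ on $\partial B$ and
$w(x)=W_{F_i}(x)$, contradicting Lemma \ref{touch}(1).

By Zorn's lemma, $\mathcal S$ has a minimal element $E$. Put $g=W|_E$. Let
$\varphi$ be $\theta$-psh near $K$ and not identically $-\infty$ on $E$. By
Proposition \ref{shrink} applied to $W_E$, the set of maximum points of
$\varphi-g$ on $E$ belongs to $\mathcal S$. By minimality it is all of $E$, and
(2) follows.

In both cases $E$ is the set where a barrier is finite. So it is
$\sigma$-compact, and Proposition \ref{size} gives the statement about $\HH$.
\end{proof}

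\begin{proof}[Proof of Theorem \ref{Main}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. If (1) fails,
Theorem \ref{Rigid} with $K=X$ gives a set $E$ with $\HH(E)>0$, no two points
of which are separated. So (4) implies (1).

Assume (1), and let $u$ be $\theta$-positive on $X$. Given $p\neq q$, take a
chart centered at $p$ which avoids $q$. Let $\chi$ be a cut-off function on
$\C^N$ with small support, equal to $1$ near $0$. The complex Hessian of
$\chi\log(|z|^2+\delta)$ is bounded below uniformly for $0<\delta\leq1$. So for
a fixed small $\varepsilon>0$, all the functions
\[
\varphi_\delta=u+\varepsilon\chi\log(|z|^2+\delta)
\]
are $\theta$-psh on $X$, and $\varphi_\delta(p)-\varphi_\delta(q)\to-\infty$ as
$\delta\to0$. Exchanging $p$ and $q$ and taking convex combinations, we realize
every real value of $\varphi(p)-\varphi(q)$. Adding constants gives (2).
\end{proof}

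\begin{proof}[Proof of Theorem \ref{Curves}]
By the theorems of Moishezon \cite{Moi} and Hironaka, there is a surjective
bimeromorphic morphism $\pi:Y\to X$ from a projective manifold. If $X$ is a
projective manifold, take $\pi$ to be the identity. Let $A$ be very ample on
$Y$, and let $\omega\in c_1(A)$ be a K\"ahler form. The closed positive current
$T=\pi^*\theta+dd^c(\varphi_0\circ\pi)$ is non-zero, since its push-forward
equals $\theta+dd^c\varphi_0$ over $X_{\rm reg}$.

Given $p\neq q$ in $X$, Lemma \ref{bertini} gives a smooth connected complete
intersection curve $C'\subset Y$ through preimages of $p$ and $q$. We have
\[
\int_{C'}\pi^*\theta=2^{n-1}\int_YT\wedge\omega^{n-1}>0.
\]
The image $C=\pi(C')$ is an irreducible curve, and $C'\to C$ lifts to a finite
map onto its normalization. So Lemma \ref{curve} gives a $\theta|_C$-positive
function $u$. Choose a smooth function $f$ on $C$ with $f(p)\neq f(q)$. For
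small $\delta>0$, the function $u+\delta f$ is also $\theta|_C$-positive. The
extensions of $u$ and $u+\delta f$ show that $p$ and $q$ are separated, and
Theorem \ref{Main} applies. When $\pi$ is the identity, only the curves $C=C'$
have been used.
\end{proof}

For projective $X$, separation can be tested on one general divisor. The proof
uses the averaging over hyperplanes familiar from value distribution theory.
``Almost every'' refers to the unitarily invariant measure.

\begin{cor}\label{divisor}
Let $X\subset\PP^M$ be a closed analytic subset. If $\{\theta\}$ is not
K\"ahler, then for almost every pair of hyperplanes $(H,H')$, the set
$X\cap(H\cup H')$ contains two distinct points which are not separated.
\end{cor}

\begin{proof}
Let $E=E(W)$ be the set given by Theorem \ref{Rigid} for $K=X$, where $W$ is a
barrier. We first show that almost every hyperplane meets $E$.

Since $E$ is $\sigma$-compact, the hyperplanes missing $E$ form a Borel set.
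Suppose that it contains a compact set $G$ of positive measure. Let $\mu$ be
the invariant measure restricted to $G$ and normalized to mass one. Identify
hyperplanes with linear forms $s$ up to scalars, and put
\[
h([x])=\int_G\log\frac{|s|\,|x|}{|s(x)|}\,d\mu(s).
\]
The integrand is non-negative. It is integrable over the space of all
hyperplanes, with a distribution independent of $x$. So truncating it
approximates $h$ uniformly, and $h$ is continuous on $\PP^M$.

The union $Z$ of the hyperplanes in $G$ is compact and misses $E$. Outside $Z$,
the function $h$ is smooth and $dd^ch$ is the Fubini--Study form. By
compactness of $X$, the function $kh$ is $\theta$-positive on $X\setminus Z$
for large $k$. But $kh-W$ attains its maximum over $X$ at a point of $E$, a
contradiction.

If $H$ meets $E$ at $p$, then almost every $H'$ meets $E$ and avoids $p$. The
pairs for which $E\cap(H\cup H')$ has at least two points form a
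$\sigma$-compact set, so Fubini's theorem finishes the proof.
\end{proof}

\begin{rem}
On a manifold, Theorems \ref{Main} and \ref{Rigid} also hold for a smooth real
$(1,1)$-form $\theta$ that is not closed. Here $\theta$-psh means quasi-psh
with $\theta+dd^c\varphi\geq0$, and condition (1) of Theorem \ref{Main} asks
for a smooth $u$ with $\theta+dd^cu>0$. Two changes are needed. In Proposition
\ref{size}, take any smooth $\rho$ with $dd^c\rho\leq\theta$. In Lemma
\ref{basic}(3), convolve $(1-t)\varphi+tw+c|z|^2$ for large $c$ and subtract
$c|z|^2$; the strict positivity of $t(\theta+dd^cw)$ absorbs the error in
convolving $\theta$.
\end{rem}

\section{Examples}

\begin{ex}
(The measure $\HH$ and the linear system $|2A|$ are sharp.)
As in \cite[Example 4.1]{Mat13}, let $\pi:X\to\PP^2$ be the blow-up of a point,
with exceptional curve $\Gamma$, and let $\theta$ be the pull-back of the
Fubini--Study form. The class $\{\theta\}$ is not K\"ahler, since it has degree
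zero on $\Gamma$. Any two points with different images in $\PP^2$ are
separated. Hence every set of infinite $\HH$-measure contains two separated
points, and Theorem \ref{Main}(4) cannot be restricted to such sets.

The line bundle $A=\pi^*\mathcal O(2)\otimes\mathcal O(-\Gamma)$ is very ample.
A smooth member $C\in|A|$ is connected and has $C\cdot\Gamma=1$, so $\pi$
embeds it in $\PP^2$. By \cite[Theorem B]{CGZ13}, every $\theta|_C$-psh
function extends from $\pi(C)$ to $\PP^2$, and then to $X$ by pull-back. So
$|2A|$ cannot be replaced by $|A|$ in Theorem \ref{Curves}.
\end{ex}

\begin{ex}
(Irreducible subvarieties do not suffice on general K\"ahler manifolds.)
Let $T=\C^2/\Lambda$ be a complex torus without curves. Let $X$ be its blow-up
at a point, with exceptional curve $\Gamma$, and let $\theta$ be the pull-back
of a K\"ahler form. Then $\theta\geq0$ and $\int_X\theta^2>0$, but $\{\theta\}$
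is not K\"ahler.

The only proper irreducible subvarieties of $X$ are $\Gamma$ and the points.
On each of them the $\theta$-psh functions are constant, so they extend. Thus
the Moishezon hypothesis cannot be dropped from Theorem \ref{Curves}. In the
general setting one has to allow disconnected sets, as Theorem \ref{Main} does.
\end{ex}

\begin{ex}
(The set $E$ cannot always be chosen analytic.)
On the same torus $T$, choose a real linear form $\tau$ on $\C^2$ with
$\tau(\Lambda)=\mathbb Z$, and put $\theta=dd^c(\tau^2)$. This constant form is
semipositive and satisfies $\theta^2=0$, so its class is not K\"ahler.

For small $\varepsilon>0$ and all real $c$, the function
$\varepsilon\cos(2\pi\tau+c)$ is $\theta$-psh. Hence $p$ and $q$ are separated
whenever $\tau(p)\neq\tau(q)$ in $\mathbb R/\mathbb Z$. Every set $E$ as in
Theorem \ref{Rigid}, with $K=T$, therefore lies in a fiber of
$\tau:T\to\mathbb R/\mathbb Z$. Such a fiber contains no closed analytic subset
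of $T$ of positive dimension.
\end{ex}

\end{document}
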